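# Fourier restriction on quantum Euclidean spaces without interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of the three restriction theorems of Hong, Lai and Wang: the full restriction theorem for the circle, the annulus estimate with its logarithmic endpoint, and the Tomas–Stein theorem with its endpoint. All constants are independent of the deformation matrix. The proofs use no interpolation theorem, no operator space theory and no classical restriction theorem.

## 1. Introduction

Let $\theta$ be a real antisymmetric $d\times d$ matrix. The quantum Euclidean space $\mathcal R^d_\theta$ is the von Neumann algebra on $L_2(\mathbb R^d)$ generated by the strongly continuous family of unitaries
$$(U(\xi)f)(z)=e^{-\frac i2(\xi,\theta z)}f(z-\xi),\qquad \xi\in\mathbb R^d .$$
They satisfy
$$U(\xi)^*=U(-\xi),\qquad U(\eta)^*U(\xi)=c(\xi,\eta)\,U(\xi-\eta),\qquad c(\xi,\eta)=e^{-\frac i2(\xi,\theta\eta)}. \tag{1}$$

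For $f\in L_1(\mathbb R^d)$ put $U(f)=\int f(\xi)U(\xi)\,d\xi$. The algebra carries a normal semifinite faithful trace $\tau$ such that, for Schwartz $f$, the operator $U(f)$ is integrable and $\tau(U(f))=f(0)$; see [GJP, MSX]. Write $\|x\|_p=\tau(|x|^p)^{1/p}$, and $\|x\|_\infty$ for the operator norm. The Fourier transform of an integrable $x$ is
$$\hat x(\xi)=\tau(xU(\xi)^*).$$
It is continuous and bounded by $\|x\|_1$.

Let $\sigma$ be surface measure on $S^{d-1}$, and let $A_\delta=\{\xi\in\mathbb R^2:1-\delta<|\xi|<1+\delta\}$. Throughout, $C$ is an absolute constant and $C_d$ depends only on $d$.

**Theorem.** *Let $\theta$ be arbitrary, and let $x\in\mathcal R_\theta^d$ satisfy $\|x\|_1<\infty$. This includes all Schwartz elements $x=U(f)$.*

**(A)** *If $d=2$, $1\le p<4/3$ and $1\le q\le p'/3$, then*
$$\|\hat x\|_{L_q(S^1)}\le C(4-3p)^{-1/4}\|x\|_p .$$

**(B)** *If $d=2$, $0<\delta<1/2$, $1\le p<4/3$ and $q=p'/3$, then*
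$$\|\hat x\|_{L_q(A_\delta)}\le C(4-3p)^{-1/4}\delta^{1/q}\|x\|_p .$$
*At the endpoint,*
$$\|\hat x\|_{L_{4/3}(A_\delta)}\le C\delta^{3/4}(\log\delta^{-1})^{1/4}\|x\|_{4/3}.$$

**(C)** *If $d\ge2$ and $1\le p\le \frac{2(d+1)}{d+3}$, then*
$$\|\hat x\|_{L_2(S^{d-1})}\le C_d\|x\|_p .$$

### Previous results

For $\theta=0$, (A) is due to Fefferman and Stein [F] and to Zygmund [Z], and (C) is due to Tomas and Stein [T, St]. For general $\theta$, the three parts are Theorems 1.1, 1.2 and 1.3 of Hong, Lai and Wang [HLW]. Their constants are independent of $\theta$, with unspecified dependence on $p$.

A later approach is transference. For the standard symplectic matrix, Luef and Samuelsen [LS] proved that quantum and classical restriction estimates for a compactly supported measure are equivalent. Mishra and Vemuri [MV] and Müller [M] compare the Schatten norm of a Weyl operator with the Lebesgue norm of its symbol, when the symbol has compact Fourier support. This gives a short proof of the equivalence.

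That approach takes the classical restriction theorems as input. Its constants also grow with the radius of the Fourier support, and hence, after rescaling, with the size of $\theta$. Liu [Liu] improved the rate of growth. He also showed that, for exponents above $2$ and phase space dimension at least $4$, some growth in the norm comparison is unavoidable. These results therefore do not give the theorem with constants independent of $\theta$. To my knowledge, [HLW] is the only previous proof that does.

### What is new

The contribution is the proofs, together with the explicit constant in (A).

| Part | Used in [HLW] | Used here |
|---|---|---|
| (A) | Isomorphisms between algebras with different $\theta$; localization to an arc; Hausdorff–Young via complex interpolation; Hardy–Littlewood–Sobolev | One splitting of a double integral over the whole circle, and one elementary integral |
| (B) | A separate endpoint proof, with an angular decomposition, matrix-valued Hölder, an overlap lemma from [Lai], rectangle intersections and bilinear interpolation | A short deduction from the circle estimate, by cutting $x$ at one height |
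| (C) | Operator space duality; localization; an analytic family of distributions; Stein interpolation; a separate non-endpoint proof | Cauchy–Schwarz on disjoint shells, for all $p$ at once |

The device behind (C) is to approximate $\sigma$, at different scales, by functions supported on *disjoint* shells beside the sphere. The scales then add up with no loss, even at the endpoint. I do not know of an earlier use of this argument, even for $\theta=0$.

Several ideas are borrowed.

- In (A), squaring the extension operator and using the Jacobian of the chord map comes from [F, Z], as it does in [HLW].
- Splitting according to height is Marcinkiewicz's idea, used directly as in Chemin and Xu [CX]. The bound for the elementary integral is a variant of Hedberg's trick [H].
- The deduction of (B) is an extrapolation in the spirit of Yano [Y].
- In (C), writing $\sigma$ as a bounded function plus a term with small Fourier transform goes back to Tomas. Level sets are used for endpoint estimates in [KT, BS]. Lemma 3 is a form of the positivity of Werner's operator convolution [W].

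### Standard facts

We use the spectral theorem, the triangle and Hölder inequalities for $\|\cdot\|_p$, and the following textbook facts.

* **Singular numbers** [FK]. For $u>0$ let $\mu_u(y)$ be the infimum of $\|yP\|_\infty$ over projections $P$ with $\tau(1-P)\le u$. Then, for $1\le r<\infty$,
$$\|y\|_r^r=\int_0^\infty\mu_u(y)^r\,du,\qquad \mu_u(y'+y'')\le\|y'\|_\infty+\mu_u(y''). \tag{2}$$
* **Schur's theorem.** The entrywise product of two positive semidefinite matrices is positive semidefinite.
* **Bochner's theorem.** A continuous positive definite function $\phi$ on $\mathbb R^d$ has the form $\phi(\xi)=\int e^{iz\cdot\xi}\,d\nu(z)$, where $\nu$ is a positive measure of mass $\phi(0)$.
* **Stationary phase** [St, Ch. VIII, §3]. The function $\check\sigma(z)=\int e^{iz\cdot\omega}\,d\sigma(\omega)$ satisfies
$$|\partial^\alpha\check\sigma(z)|\le C_d(1+|z|)^{-(d-1)/2},\qquad |\alpha|\le d. \tag{3}$$

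We also need Plancherel's formula, in the following form. For $f\in L_1\cap L_2(\mathbb R^d)$ and $x$ as in the Theorem,
$$\|U(f)\|_2=\|f\|_2,\qquad \|\hat x\|_2\le\|x\|_2 . \tag{4}$$
Indeed, for Schwartz $f$, (1) gives $U(f)^*U(f)=U(F)$ with
$$F(z)=\int \overline{f(\eta)}\,f(\eta+z)\,c(\eta+z,\eta)\,d\eta .$$
This $F$ is a Schwartz function, and $F(0)=\|f\|_2^2$. The identity extends by approximation in $L_1\cap L_2$, because $\|U(f)\|_\infty\le\|f\|_1$. The inequality in (4) follows from $\int\hat x\bar f=\tau(xU(f)^*)$ and Cauchy–Schwarz.

## 2. The circle: proof of (A)

Fix $\rho\ge1/2$. For $s,t\in\mathbb T=\mathbb R/2\pi\mathbb Z$ put
$$\gamma(t)=\rho(\cos t,\sin t),\qquad J(s,t)=|\sin(s-t)|.$$
Double integrals in this section are over $\mathbb T^2$, with respect to $ds\,dt$.

**Lemma 1.** *For bounded measurable $K$, the operator $Y=\iint K(s,t)\,U(\gamma(t)-\gamma(s))$ satisfies*
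$$\|Y\|_\infty\le\iint|K|,\qquad \|Y\|_2^2\le 8\iint |K|^2/J .$$

*Proof.* The first bound is the triangle inequality.

The map $(s,t)\mapsto\gamma(t)-\gamma(s)$ has Jacobian $\rho^2J$. It takes each nonzero value at most twice, since two distinct circles meet in at most two points. Discarding the null set $\{J=0\}$ and changing variables gives $Y=U(F)$, where
$$F(z)=\sum_{\gamma(t)-\gamma(s)=z}\frac{K(s,t)}{\rho^2J(s,t)} .$$
The function $F$ is integrable. Since the sum has at most two terms, $\int|F|^2\le2\rho^{-2}\iint|K|^2/J$. Now apply (4). ∎

**Proposition 2.** *Let $1\le p<4/3$, $q=p'/3$ and $\kappa=4-3p$. Then*
$$\|\hat x\circ\gamma\|_{L_q(\mathbb T)}\le 11\,\kappa^{-1/4}\|x\|_p .$$

Part (A) follows by taking $\rho=1$ and using Hölder's inequality on $\mathbb T$ for smaller $q$.

*Proof.* The case $p=1$ is trivial. Let $p>1$, and put
$$r=p'/2>2,\qquad b=\frac1{r-1}\in(0,1).$$
Take a bounded measurable $g$ with $\int_{\mathbb T}|g|^{q'}=1$, and let $E=\int g(t)U(\gamma(t))\,dt$. Then
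$$\Big|\int\hat x(\gamma(t))\,\overline{g(t)}\,dt\Big|=|\tau(xE^*)|\le\|x\|_p\|E\|_{2r}.$$
So it suffices to show that $\|E\|_{2r}\le11\kappa^{-1/4}$.

Put $G(s,t)=|g(s)g(t)|$. From now on we integrate only over the set where $G>0$ and $J>0$. Define
$$W=(J/G)^b,\qquad I=\iint G/W .$$

**Step 1: $I\le27/\kappa$.** Let $h=|g|^{q'}$ and $w=\sqrt{h(s)h(t)}$. Since $q'=2r/(2r-3)$, we have $q'(2-b)/2=1+b$. Therefore
$$G/W=w^{2-b}J^{-b}.$$

Where $wJ\ge1$, this is at most $w^2$, and $\iint w^2=1$.

Where $wJ<1$, we may assume $h(t)\le h(s)$ by symmetry, at the cost of a factor $2$. Then $w\le\min(h(s),1/J)$. For decreasing $\Phi\ge0$, the inequality $\sin t\ge2t/\pi$ on $[0,\pi/2]$ gives $\int_{\mathbb T}\Phi(J)\,dt\le2\pi\int_0^\infty\Phi$. Hence
$$I\le1+4\pi\int_{\mathbb T}\int_0^\infty\min\big(h(s),1/v\big)^{2-b}\,v^{-b}\,dv\,ds .$$
The inner integral equals $h(s)\big(\frac1{1-b}+1\big)$. Since $\int h=1$ and $1\le\frac1{1-b}=\frac{2-p}{\kappa}\le\frac1\kappa$, we get $I\le(1+8\pi)/\kappa\le27/\kappa$.

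**Step 2: splitting $E^*E$.** By (1), the operator $y=E^*E$ has the form in Lemma 1, with $|K|=G$. Given $\lambda>0$, write $y=y'+y''$, where $y'$ is the integral over $\{IW\le\lambda\}$ and $y''$ is the integral over $\{IW>\lambda\}$. Thus $y'$ collects the pairs whose tangents are nearly parallel, relative to the size of $g$. By Lemma 1,
$$\|y'\|_\infty\le\iint_{IW\le\lambda}G\le\frac\lambda I\iint \frac GW=\lambda .$$
So (2) and Lemma 1 give
$$\int_0^\infty(\mu_u(y)-\lambda)_+^2\,du\le\|y''\|_2^2\le8\iint_{IW>\lambda}\frac{G^2}J. \tag{5}$$

Multiply (5) by $\lambda^{r-3}$ and integrate over $\lambda>0$. On the left, use
$$\int_0^\infty(v-\lambda)_+^2\,\lambda^{r-3}\,d\lambda=\frac{2v^r}{r(r-1)(r-2)},\qquad v\ge0 .$$
On the right, use $\int_0^{IW}\lambda^{r-3}\,d\lambda=(IW)^{r-2}/(r-2)$. Since $W^{r-1}=J/G$, Tonelli's theorem gives
$$\|E\|_{2r}^{2r}=\|y\|_r^r\le4r(r-1)\,I^{r-2}\iint\frac{W^{r-2}G^2}{J}=4r(r-1)\,I^{r-1}.$$

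It remains to take the $2r$-th root. We have
$$(4r^2)^{1/(2r)}\le2,\qquad \frac{r-1}{2r}=\frac14+\frac\kappa{4p}\le\frac{1+\kappa}4,\qquad (27/\kappa)^\kappa\le27,$$
the last because $0<\kappa\le1$. So Step 1 gives
$$\|E\|_{2r}\le2\,(27/\kappa)^{(1+\kappa)/4}\le2\sqrt{27}\,\kappa^{-1/4}\le11\,\kappa^{-1/4}.$$
This proves the proposition. ∎

## 3. The annulus: proof of (B)

Let $1\le p<4/3$, $q=p'/3$ and $\kappa=4-3p$. Polar coordinates and Proposition 2 give
$$\|\hat x\|_{L_q(A_\delta)}\le11\,\kappa^{-1/4}(2\delta)^{1/q}\|x\|_p . \tag{6}$$
This is the first assertion.

For the endpoint, normalize $\|x\|_{4/3}=1$. Choose $p\in(1,4/3)$ so that
$$\kappa=\frac1{2\log\delta^{-1}} .$$
This is possible because $\delta<1/2$ implies $\kappa<1$. Let $P=1_{(\delta^{3/2},\infty)}(|x|)$, and write $x=x_0+x_1$ with $x_0=xP$ and $x_1=x(1-P)$. Then $|x_0|=|x|P$ and $|x_1|=|x|(1-P)$. Hence
$$\|x_0\|_p^p\le(\delta^{3/2})^{p-4/3}=\delta^{-\kappa/2}=e^{1/4},\qquad \|x_1\|_2^2\le(\delta^{3/2})^{2/3}=\delta .$$

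The annulus has area $4\pi\delta$, and $q>4/3$. Hölder's inequality, followed by (6) for $x_0$ and (4) for $x_1$, gives
$$\begin{aligned}
\|\hat x\|_{L_{4/3}(A_\delta)}
&\le(4\pi\delta)^{3/4-1/q}\|\hat x_0\|_{L_q(A_\delta)}+(4\pi\delta)^{1/4}\|\hat x_1\|_2\\
&\le C\delta^{3/4}\big(\kappa^{-1/4}+1\big)\\
&\le C\delta^{3/4}(\log\delta^{-1})^{1/4}.
\end{aligned}$$
This proves (B). ∎

## 4. The sphere: proof of (C)

The first lemma removes the noncommutativity.

**Lemma 3.** *If $x,y\ge0$ are integrable, then $\hat x\,\overline{\hat y}$ is a positive definite function on $\mathbb R^d$.*

*Proof.* Fix finitely many points $\xi_m\in\mathbb R^d$, and let $M^x_{mn}=\tau(xU(\xi_m)^*U(\xi_n))$. This matrix is positive semidefinite, because $\tau(xV^*V)\ge0$ for every linear combination $V$ of the $U(\xi_n)$. By (1),
$$M^x_{mn}=c(\xi_n,\xi_m)\,\hat x(\xi_m-\xi_n).$$
The phases cancel in the entrywise product of $M^x$ and $\overline{M^y}$. So the matrix with entries $(\hat x\,\overline{\hat y})(\xi_m-\xi_n)$ is positive semidefinite, by Schur's theorem. ∎

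The second lemma is classical analysis. It replaces the sphere by a shell lying beside it.

**Lemma 4.** *Let $0\le a\le(d-1)/2$ and $\varepsilon>0$. Every continuous positive definite function $\phi$ on $\mathbb R^d$ satisfies*
$$\Big|\int\phi\,d\sigma\Big|\le C_d\,\varepsilon^a\phi(0)+\frac{C_d}{\varepsilon}\int_{\varepsilon<|\xi|-1<2\varepsilon}|\phi(\xi)|\,d\xi .$$

*Proof.* Choose a polynomial $Q$ such that
$$\int_1^2Q(u)R(u)\,du=R(0)\qquad\text{for every polynomial }R\text{ of degree}<d. \tag{7}$$
It exists because $R\mapsto R(0)$ is a linear functional on a finite-dimensional subspace of $L_2[1,2]$. Put
$$\psi(u)=\int\phi\big((1+\varepsilon u)\omega\big)\,d\sigma(\omega),\qquad u\ge0,$$
so that $\psi(0)=\int\phi\,d\sigma$. By polar coordinates, $|\int_1^2Q\psi|$ is bounded by the last term in the lemma. It therefore suffices to prove
$$\Big|\psi(0)-\int_1^2Q\psi\Big|\le C_d\,\varepsilon^a\phi(0). \tag{8}$$

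By Bochner's theorem, we need only check (8) for $\phi(\xi)=e^{iz\cdot\xi}$. For $z=0$ the left side vanishes. For $z\ne0$ we have $\psi(u)=\check\sigma((1+\varepsilon u)z)$, and (3) gives
$$|\psi^{(m)}(u)|\le C_d(\varepsilon|z|)^m|z|^{-a}=C_d\,\varepsilon^a(\varepsilon|z|)^{m-a},\qquad 0\le m\le d,\quad u\ge0 .$$

If $\varepsilon|z|\ge1$, the case $m=0$ proves (8).

If $\varepsilon|z|<1$, the case $m=d$ shows that, on $[0,2]$, the function $\psi$ is within $C_d\varepsilon^a$ of its Taylor polynomial of degree $d-1$ at $0$. Applying (7) to that polynomial proves (8). ∎

**Proof of (C).** By taking the positive and negative parts of the real and imaginary parts of $x$, we may assume that $x\ge0$ and $\tau(x^p)=1$. Put
$$a=\frac{2(p-1)}{2-p}.$$
The hypothesis on $p$ says exactly that $0\le a\le(d-1)/2$.

Split $x$ into the spectral pieces
$$x_j=x\,1_{[2^j,\,2^{j+1})}\big(x^{1-p/2}\big)\ge0,\qquad j\in\mathbb Z .$$
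Then $x=\sum_jx_j$ and $\sum_j\|x_j\|_1=\|x\|_1$. So $\hat x=\sum_j\hat x_j$, with absolute and uniform convergence.

If a number $v>0$ satisfies $2^j\le v^{1-p/2}<2^{j+1}$, then $2^{aj}v\le v^p$ and $4^{-j}v^2\le4v^p$. Put $f_j=2^{-j}|\hat x_j|$. The spectral theorem and (4) give
$$\sum_j2^{aj}\tau(x_j)\le1,\qquad \int_{\mathbb R^d}\sum_jf_j^2\le\sum_j4^{-j}\tau(x_j^2)\le4. \tag{9}$$

Let $\Omega_n=\{\xi:2^n<|\xi|-1<2^{n+1}\}$ for $n\in\mathbb Z$. By Lemma 3, we may apply Lemma 4 to $\phi=\hat x_j\overline{\hat x_k}$, for which $\phi(0)=\tau(x_j)\tau(x_k)$. Choose $\varepsilon=2^{j+k}$, and sum over $j$ and $k$:
$$\int|\hat x|^2\,d\sigma\le C_d\Big(\sum_j2^{aj}\tau(x_j)\Big)^2+C_d\sum_n\int_{\Omega_n}\sum_{j+k=n}f_jf_k .$$
By Cauchy–Schwarz, $\sum_{j+k=n}f_jf_k\le\sum_jf_j^2$ for every $n$. The shells $\Omega_n$ are disjoint. So by (9) the right side is at most $5C_d$. ∎
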